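\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\osc}{osc}

\title[H\"older estimates with unbounded coefficients]{Krylov--Safonov estimates for non autonomous parabolic problems with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

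\begin{document}

\begin{abstract}
We prove uniform H\"older estimates for nonautonomous parabolic problems in nondivergence form, with no regularity assumption on the diffusion matrix and no bound on the size of the drift $b$. In $\Rd$, and in convex domains under Neumann conditions, it is enough that $\langle b(t,x)-b(t,y),x-y\rangle$ be bounded from above for $|x-y|\le1$. This condition is sharp. In particular, one exponent and one constant serve for all dissipative drifts and all convex domains, although the Harnack inequality fails in this class. Unbounded diffusions and potentials, nonconvex domains and oblique boundary conditions are also treated. A Liouville theorem and a bound of Payne--Weinberger type follow.
\end{abstract}

\maketitle

\section{Introduction}

Uniform gradient estimates for parabolic problems with unbounded coefficients are known in the whole space \cite{KLL} and in unbounded domains, under Dirichlet \cite{FMP} and Neumann \cite{BF,BFL} conditions. Angiuli and Lorenzi \cite{AL} obtained them for nonautonomous operators and oblique conditions, when the coefficients are bounded near the boundary. In these works a dissipativity condition takes the place of a global bound on the drift, and the diffusion coefficients are differentiable. The H\"older estimate of Krylov and Safonov \cite{KS} requires no regularity of the diffusion, but its constants depend on the size of the drift. Here we show that uniform H\"older estimates need neither the regularity of the diffusion nor a bound on the drift.

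Given a domain $\Om\subset\Rd$, an open interval $I$ and $s\in I$, we deal with the problem
\begin{equation}\label{P}\tag{$P_{\B}$}
\left\{
\begin{array}{ll}
D_tu(t,x)=(\A u)(t,x), & t>s,\ x\in\Om,\\[1mm]
(\B u)(t,x)=0, & t>s,\ x\in\partial\Om,\\[1mm]
u(s,x)=f(x), & x\in\Om,
\end{array}\right.
\end{equation}
where
\[
\A u=\Tr(Q(t,x)D_x^2u)+\langle b(t,x),\nabla_xu\rangle-c(t,x)u,\qquad \B u=\langle\beta(x),\nabla_xu\rangle.
\]
To describe the result, let $c\equiv0$ and let $\Om$ be either $\Rd$ or a convex domain, with $\beta$ the outward normal. Suppose that, for some $\Lambda\ge1$,
\begin{equation}\label{model}
\Id\le Q\le\Lambda\Id,\qquad \langle b(t,x)-b(t,y),x-y\rangle\le\Lambda\quad\text{if }|x-y|\le1.
\end{equation}
We prove that the bounded classical solutions of \eqref{P} satisfy
\begin{equation}\label{main-intro}
|u(t,x)-u(t,y)|\le C\left(\frac{|x-y|}{\min\{1,\sqrt{t-s}\}}\right)^{\alpha}\|u\|_\infty,\qquad t>s,\ x,y\in\overline\Om,
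\end{equation}
\emph{where $\alpha>0$ and $C$ depend only on $d$ and $\Lambda$}. The drift may be the sum of any dissipative field and any field with bounded oscillation on unit balls, and $\Lambda$ may be large. The estimate becomes false if the bound $\Lambda$ in the condition on $b$ is replaced by any function of $|x-y|$ which diverges at $0$ (Example \ref{ex-sharp}).

The general statement is Theorem \ref{thm-global}. It allows for unbounded diffusions with bounded eigenvalue ratio, for unbounded potentials, and for nonconvex domains and oblique fields $\beta$. In $\Rd$, estimate \eqref{main-intro} extends to strong solutions of equations with Borel coefficients. If the condition on $b$ in \eqref{model} holds for all $x$ and $y$, we deduce that bounded ancient solutions are constant. We also deduce that, in a convex domain of diameter $D$, oscillations decay at an exponential rate at least $\kappa(d,\Lambda)D^{-2}$, however thin the domain is. This is a counterpart of the Payne--Weinberger inequality \cite{PaW} for nondivergence operators with rough coefficients.

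The closest earlier results are those of Priola and Wang \cite{PW} and of Porretta and Priola \cite{PP}, obtained in $\Rd$ by coupling and by doubling of variables. They write $Q=\lambda\Id+\sigma^2$ and assume that
\[
\|\sigma(t,x)-\sigma(t,y)\|^2+\langle b(t,x)-b(t,y),x-y\rangle\le|x-y|\,g(|x-y|).
\]
Gradient estimates hold if $g$ is integrable near $0$, and H\"older estimates if $rg(r)\to0$ as $r\to0$. These methods need no bound on the eigenvalue ratio. However, they need the left-hand side to be small compared with $\lambda$, so that they do not reach general measurable $Q$ even for $b\equiv0$. A similar restriction, of Cordes type, appears in the Liouville theorems of \cite{PP,PW2}. For measurable $Q$, the Krylov--Safonov theory has been extended to oblique problems (see \cite[Chapter VII]{Li}) and to singular drifts, under integral bounds on $|b|$ (see \cite{Kr1,Kr2}). Recently, Hao and Zhang \cite{HZ} extended it to kinetic equations, where the diffusion is degenerate and the unbounded part of the drift is one fixed linear field. We know of no previous estimate for general measurable $Q$ which is uniform over dissipative drifts.

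The usual proof of the Krylov--Safonov theorem breaks down under \eqref{model}. The Harnack inequality does not hold uniformly (Example \ref{ex-harnack}). Moreover, the flow of $b$ can squeeze a ball into a neighborhood of a lower dimensional set in an arbitrarily short time. Then the Lebesgue measure of a level set says nothing about the solution, and Lagrangian coordinates destroy the ellipticity.

Our proof uses only one property of the flow: squared distances between trajectories grow at most linearly. If \eqref{main-intro} fails for every $\alpha$, a blow-up with $\alpha\to0$ yields two sequences of nonnegative supersolutions such that, in the limit, $v_n(t,x)+w_n(t,y)$ diverges logarithmically on the diagonal. We select a largest family of trajectories which stay uniformly affinely independent on some time interval. They span a moving simplex of dimension $k\le d$. We then minimize $v_n$ plus a convex combination of the squared distances from the vertices. The minimum is a concave function of the weights, and satisfies a differential inequality in which the drift does not appear. This yields a $k$-dimensional measure estimate, while the maximality of $k$ forces the minimum points onto the plane of the simplex. By the Lebesgue density theorem, the limits of $v_n$ and $w_n$ are both finite almost everywhere on an open part of that plane, which is a contradiction. The argument gives no explicit value of $\alpha$.

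Some of the ingredients come from elsewhere. Measure estimates obtained by touching with squared distances go back to Cabr\'e \cite{Ca} and Savin \cite{Sa}, and Mooney \cite{Mo} proved the classical theorem by convex analysis. The blow-up at a nearly extremal H\"older quotient follows Simon \cite{Si}. The maximal family of trajectories is modeled on the strainers of \cite{BGP}, and the modified distance for oblique conditions is that of Lions and Sznitman \cite{LS}.

Section \ref{sect-hyp} lists the assumptions. Section \ref{sect-super} contains the main step, a property of sequences of supersolutions. In Section \ref{sect-holder} we prove the H\"older estimates and their consequences, and Section \ref{sect-ex} gives examples and counterexamples. Two auxiliary lemmas are proved in the appendix.

\medskip
\noindent{\bf Notations.}
We write $\nu$ for the outward unit normal to $\partial\Om$, $\Id$ for the identity matrix, $|S|$ for the Lebesgue measure of $S$, and $\osc$ for the difference between supremum and infimum. $D_t^+$ is the upper right Dini derivative. A function of $(t,x)$ is \emph{classical} if it is of class $C^1$ up to $\partial\Om$ and of class $C^2$ in $x$ inside $\Om$. Derivatives $\nabla$ and $D^2$ of such functions are taken in $x$.

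\section{Main assumptions and preliminaries}\label{sect-hyp}

Throughout, $\Om$ is a connected open set whose boundary is empty or of class $C^1$, $\beta$ is continuous on $\partial\Om$ with $\langle\beta,\nu\rangle>0$, and $b$ is continuous in $I\times\overline\Om$. These requirements are qualitative: no constant will depend on them. The matrices $Q(t,x)$ are symmetric, and no regularity of $Q$ is assumed. We fix $\Lambda\ge1$.

\begin{defi}
A \emph{gauge} is a function $\rho(x,y)=\langle P(x,y)(x-y),x-y\rangle$, where $P\in C^2(\R^{2d})$ takes values in the symmetric matrices, $P(x,y)=P(y,x)$ and $\Lambda^{-1}\Id\le P\le\Lambda\Id$.
\end{defi}

\begin{hyp}\label{hyp}
There exist $r_0>0$, a continuous function $\eta\ge1$ on $I\times\overline\Om$ and a gauge $\rho$, with $r_0|DP|\le\Lambda$ and $r_0^2|D^2P|\le\Lambda$, such that the following conditions hold for $t\in I$ and $x,y\in\overline\Om$ with $|x-y|\le r_0$:
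\begin{enumerate}[\rm (i)]
\item $\eta(t,x)\Id\le Q(t,x)\le\Lambda\eta(t,x)\Id$ and $\eta(t,x)\le\Lambda\eta(t,y)$;
\item $c$ is continuous and nonnegative, and
\[
c(t,x)-c(t,y)\le\Lambda\big(r_0^{-2}+r_0^{-1}|x-y|\,c(t,y)\big);
\]
\item the gauge satisfies
\begin{align}
&\langle b(t,x),\nabla_x\rho(x,y)\rangle+\langle b(t,y),\nabla_y\rho(x,y)\rangle\le\Lambda,\label{drift}\\
&\langle\beta(x),\nabla_x\rho(x,y)\rangle\ge0\qquad\text{if }x\in\partial\Om.\label{bdry}
\end{align}
\end{enumerate}
\end{hyp}

\begin{rmk}\label{rmk-scale}
\begin{enumerate}[\rm (a)]
\item If $\Om$ is convex and $\beta=\nu$, or if $\Om=\Rd$, then $\rho(x,y)=|x-y|^2$ satisfies \eqref{bdry}, and \eqref{drift} reads $2\langle b(t,x)-b(t,y),x-y\rangle\le\Lambda$.
\item The hypotheses persist, with the same $\Lambda$, if $r_0$ is decreased or time is reversed. They are invariant under the substitution $(t,x)\mapsto(\lambda^2t,\lambda x)$, which multiplies $b$, $c$, $\rho$ and $r_0$ by $\lambda$, $\lambda^2$, $\lambda^{-2}$ and $\lambda^{-1}$, respectively.
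\end{enumerate}
\end{rmk}

A \emph{trajectory} is a locally Lipschitz curve $X$ in $\overline\Om$ such that, for almost every $t$,
\[
X'=b(t,X)\ \text{ if }X\in\Om,\qquad X'=b(t,X)-l\beta(X),\ \ 0\le l\le\frac{|b(t,X)|}{\langle\beta(X),\nu(X)\rangle},\ \text{ if }X\in\partial\Om.
\]
A trajectory issues from every point of $I\times\overline\Om$, and it can be continued while it stays in a compact set (Lemma \ref{lem-traj}). Uniqueness is not needed. Since $\rho$ is symmetric, for any two trajectories
\begin{equation}\label{mono}
t\mapsto\rho(X(t),Y(t))-\Lambda t\quad\text{is nonincreasing},
\end{equation}
as long as \eqref{drift} and \eqref{bdry} apply to them.

If $X$ starts at time $t_0$, we define the \emph{tube}
\[
T_r(X)=\{(t,x)\in[t_0,t_0+r^2]\times\overline\Om:\ |x-X(t)|\le r\}.
\]
Its \emph{side} is the subset where $|x-X(t)|=r$. A tube $T$ is \emph{admissible} if $\Lambda^{-1}\Id\le Q\le\Lambda\Id$ in $T$, and \eqref{drift} and \eqref{bdry} hold whenever $(t,x),(t,y)\in T$. Until Subsection \ref{sub-global} we use only the admissibility of a tube, and not Hypotheses \ref{hyp}. We also reverse time and work with
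\[
\LL\Phi=D_t^+\Phi+\Tr(QD^2\Phi)+\langle b,\nabla\Phi\rangle.
\]
Here $\Phi$ is a \emph{test function}: it is Lipschitz continuous on a portion $T\cap\{t_1\le t\le t_2\}$ of a tube and, in the variable $x$, it is $C^1$ up to $\partial\Om$ and $C^2$ in $\Om$. Inequalities for $\LL\Phi$ are understood at the points with $x\in\Om$ and $t<t_2$ which are not on the side. Inequalities for $\B\Phi$ are understood at the points with $x\in\partial\Om$. A \emph{supersolution} is a classical function $v$ such that
\[
v\ge0,\qquad\LL v\le0,\qquad\B v>0.
\]

\begin{lemm}\label{lem-min}
Let $T$ be admissible and let $\Phi$ be a test function on $T\cap\{t_1\le t\le t_2\}$, with $\LL\Phi\le K$ and $\B\Phi>0$. Then $\Phi-Kt$ attains its minimum on the side or at time $t_2$.
\end{lemm}

\begin{proof}
Let $K'>K$ and suppose that $\Phi-K't$ has a minimum point $(t,x)$ elsewhere. Since $-\beta$ points into $\Om$ and $\B\Phi>0$, we have $x\in\Om$. Hence $\nabla\Phi=0$, $D^2\Phi\ge0$ and $D_t^+\Phi\ge K'$ at $(t,x)$, which contradicts $\LL\Phi\le K$. Now let $K'\to K$.
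\end{proof}

\section{Sequences of supersolutions}\label{sect-super}

Set $R=10\Lambda$. In the next proposition all the data $\Om,\beta,Q,b,P$ depend on $n$, while $d$ and $\Lambda$ are fixed.

\begin{prop}\label{prop-key}
Assume that $\|DP_n\|_\infty+\|D^2P_n\|_\infty\to0$. For each $n$, let $T^n=T_R(X_0^n)$ be an admissible tube starting at time $0$, and let $v_n,w_n$ be supersolutions in $T^n$ whose minima over $T_1(X_0^n)$ are at most $1$. Then there exists $M>0$ with the following property. For every $\delta>0$ and infinitely many $n$, there are $(t,x),(t,y)\in T^n$ such that
\[
|x-y|\le\delta,\qquad v_n(t,x)+w_n(t,y)\le M.
\]
\end{prop}

\begin{proof}
We pass to subsequences without relabeling, take $n$ large whenever needed, and often omit the index $n$ from the data and the trajectories. Put $P_t=P(X_0(t),X_0(t))$ and $|\xi|_t^2=\langle P_t\xi,\xi\rangle$, so that $|P_t\xi|^2\ge\Lambda^{-1}|\xi|_t^2$. As $n\to\infty$, uniformly for $(t,x),(t,y)\in T^n$,
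\begin{equation}\label{euclid}
\rho(x,y)=|x-y|_t^2+o(1),\qquad\nabla_x\rho(x,y)=2P_t(x-y)+o(1),
\end{equation}
and $D_x^2\rho$ is bounded in terms of $d$ and $\Lambda$.

Let $Y$ be a trajectory with $\rho(Y,X_0)\le1$, so that $|Y-X_0|\le\sqrt\Lambda$. By \eqref{bdry}, the symmetry of $\rho$ and the continuity of $b$, we have $D_t^+\rho(x,Y(t))\le\langle b(t,Y(t)),\nabla_y\rho(x,Y(t))\rangle$ away from the side. Therefore, with $C_0=C_0(d,\Lambda)$,
\begin{equation}\label{test}
\LL\rho(\cdot,Y)\le C_0,\qquad\B\rho(\cdot,Y)\ge0,\qquad\rho(\cdot,Y)\ge81\Lambda\ \text{ on the side}.
\end{equation}
Since $\nabla_x\rho=2P(x,y)(x-y)+o(1)|x-y|^2$, we also have $|\nabla_x\rho|^2\ge\rho/\Lambda$. So the barrier Lemma \ref{lem-barrier} applies to $E=\rho(\cdot,X_0)$. It gives a constant $C_1$ such that
\begin{equation}\label{anchor}
\text{for every $t\in[2,3]$ there is $x$ with }\rho(x,X_0(t))\le1\text{ and }v_n(t,x)\le C_1.
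\end{equation}
The same holds for $w_n$. The rest of the proof consists of five steps.

\smallskip
{\em Step 1.} Here we construct the limit objects. A \emph{$k$-frame} consists of a subsequence, a nondegenerate compact interval $J\subset[2,3]$, a number $\sigma>0$ and trajectories $X_1^n,\dots,X_k^n$ on $J$ such that
\begin{equation}\label{frame}
\rho(X_i(t),X_0(t))\le1,\qquad\Big|\sum_{i=1}^k\xi_i\big(X_i(t)-X_0(t)\big)\Big|_t\ge\sigma|\xi|,
\end{equation}
for all $t\in J$, $\xi\in\R^k$ and $n$ in the subsequence. There is a $0$-frame, and there is no $k$-frame with $k>d$. We fix a $k$-frame with the largest possible $k$.

Let $\rho_{ij}^n(t)=\rho(X_i(t),X_j(t))$. By \eqref{mono} and Helly's theorem, we may assume that $\rho_{ij}^n\to\rho_{ij}$ at every point of $J$. By \eqref{euclid}, the Gram matrix of the vectors $X_i(t)-X_0(t)$ with respect to $|\cdot|_t$ converges to
\[
\Gamma(t)=\tfrac12\big(\rho_{0i}(t)+\rho_{0j}(t)-\rho_{ij}(t)\big)_{i,j=1}^k,\qquad\text{where }\Gamma(t)\ge\sigma^2\Id,\quad\det\Gamma(t)\le1.
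\]
For $\theta\in\R^k$ put $\theta_0=1-\theta_1-\dots-\theta_k$ and
\[
E_\theta^n(t,x)=\sum_{i=0}^k\theta_i\rho(x,X_i(t)),\qquad z_\theta^n=\sum_{i=0}^k\theta_iX_i,\qquad m^n(t,\theta)=\frac12\sum_{i,j=0}^k\theta_i\theta_j\rho_{ij}^n(t).
\]
The function $E^n_\theta$ is affine in $\theta$. We denote its gradient in $\theta$ by $F^n(t,x)$, so that $F_i^n=\rho(\cdot,X_i)-\rho(\cdot,X_0)$. For bounded $\theta$, \eqref{euclid} gives
\begin{equation}\label{variance}
E_\theta^n=m^n(t,\theta)+|x-z_\theta^n(t)|_t^2+o(1),\qquad\nabla E_\theta^n=2P_t(x-z_\theta^n(t))+o(1).
\end{equation}
The limit $m$ of $m^n$ is quadratic in $\theta$, with $D_\theta^2m=-2\Gamma$. Let
\[
\Theta=\{\theta\in\R^k:\ \theta_1,\dots,\theta_k>0,\ \theta_1+\dots+\theta_k<1/2\}.
\]
If $k=0$, this set is a point, to which we give measure one. For $\theta\in\Theta$ the function $m^n(t,\theta)-\Lambda t$ is nonincreasing, $0\le m\le1/2$, $|z_\theta^n-X_0|_t\le1/2+o(1)$, and $E_\theta^n$ has the three properties in \eqref{test}.

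From now on $\eps$ ranges over the numbers $1/j$, with $j\ge C_1$ an integer. For $t\in J$ and $\theta\in\Theta$, define
\[
g_\eps^n(t,\theta)=\min\{\eps v_n(t,x)+E_\theta^n(t,x):\ (t,x)\in T^n\}.
\]
This function is concave in $\theta$, and Lipschitz continuous in $\theta$ uniformly in $n$ and $t$. At the point given by \eqref{anchor} we have $E_\theta^n\le5$. Hence $0\le g_\eps^n\le6$, and the minimizers stay away from the side. They are therefore competitors at nearby times, so that each $g_\eps^n$ is Lipschitz continuous in $t$ as well. A minimizer $x$ belongs to $\Om$, because $\B(\eps v_n+E_\theta^n)>0$. At $x$ the gradient of $\eps v_n+E_\theta^n$ vanishes and its Hessian $H$ is nonnegative. Thus
\begin{equation}\label{g-time}
D_t^+g_\eps^n(t,\theta)\le D_t^+(\eps v_n+E_\theta^n)(t,x)\le C_0-\Lambda^{-1}\Tr H.
\end{equation}
In particular, $g_\eps^n-C_0t$ is nonincreasing in $t$. By Helly's theorem and a diagonal argument, we may assume that $g_\eps^n(t,\cdot)\to g_\eps(t,\cdot)$ uniformly in $\Theta$, for every $t\in J$ and every $\eps$. The limit is nondecreasing in $\eps$, and $g_\eps\ge m$. We introduce the Borel function
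\[
V(t,\theta)=\sup_\eps\frac{g_\eps(t,\theta)-m(t,\theta)}{\eps}\in[0,+\infty].
\]
Along a further subsequence, we define $W$ in the same way from $(w_n)$.

An interior point $t$ of $J$ is called \emph{good} if all the functions $\rho_{ij}$ and $g_\eps(\cdot,\theta)$ are continuous at $t$. It suffices to check this for countably many $\theta$, so all but countably many times are good. Steps 2--4 show that $V$ is finite almost everywhere.

\smallskip
{\em Step 2.} We prove that
\begin{equation}\label{dense}
\lim_{\eps\to0}g_\eps(t,\theta)=m(t,\theta)\qquad\text{if $t$ is good and }\theta\in\Theta.
\end{equation}
Given $\delta\in(0,1/2)$, choose $\tau>0$ with $t-\tau\in J$ and $m(t-\tau,\theta)+\Lambda\tau<m(t,\theta)+\delta/2$. For large $n$ we then have $m^n(\cdot,\theta)\le m(t,\theta)+\delta/2$ in $[t-\tau,t]$. Let $E=E_\theta^n-m(t,\theta)-\delta$, so that $E\ge-1$. For $t'\in[t-\tau,t]$, \eqref{variance} gives
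\[
E(t',x)\le|x-z_\theta^n(t')|_{t'}^2-\frac\delta2+o(1),\qquad|\nabla E(t',x)|^2\ge\frac4\Lambda|x-z_\theta^n(t')|_{t'}^2+o(1).
\]
Hence $|\nabla E|^2\ge E/\Lambda$ for large $n$. We apply Lemma \ref{lem-barrier}, starting from the point given by \eqref{anchor} at time $t-\tau$. It provides $x$ with $E(t,x)\le\delta$ and $v_n(t,x)\le C$, where $C$ does not depend on $n$. Therefore $g_\eps(t,\theta)\le C\eps+m(t,\theta)+2\delta$, and \eqref{dense} follows.

\smallskip
{\em Step 3.} We now use the maximality of $k$. Fix $\eps$, a good time $t$ and $\varrho\le1/4$. Suppose that, along a subsequence, $\theta^n\to\theta\in\Theta$ and $x_n$ is a minimizer for $g_\eps^n(t,\theta^n)$ with $|x_n-z_{\theta^n}^n(t)|_t\le\varrho$. We claim that there is $\xi\in\R^k$ such that, along a further subsequence,
\begin{equation}\label{inplane}
|\xi-\theta|\le\varrho/\sigma,\qquad F^n(t,x_n)\to\nabla_\theta m(t,\xi),\qquad V(t,\xi)<+\infty\ \text{ if }\xi\in\Theta.
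\end{equation}

Let $X_{k+1}$ be a trajectory issuing from $(t,x_n)$. We have $\rho(x_n,X_0(t))\le9/16+o(1)$. So, by \eqref{mono}, $X_{k+1}$ exists and satisfies $\rho(X_{k+1},X_0)\le1$ in $[t,t+1/(3\Lambda)]$. Along a subsequence, the functions $\rho^n_{i,k+1}=\rho(X_i,X_{k+1})$ converge pointwise to limits $\rho_{i,k+1}$ in the intersection of this interval with $J$. We first show that these limits are right continuous at $t$.

Note that $v_n(t,x_n)\le6/\eps$. We apply Lemma \ref{lem-min} in $[t,t+\tau]$ to the function $\Phi=v_n+\tau^{-1/2}\rho(\cdot,X_{k+1})$, with $K=C_0\tau^{-1/2}$. It gives a point, on the side or at time $t+\tau$, at which $\Phi\le v_n(t,x_n)+C_0\sqrt\tau$. If $\tau$ is small, \eqref{test} excludes the side. Hence there is $y_n$ such that
\[
v_n(t+\tau,y_n)\le v_n(t,x_n)+C_0\sqrt\tau,\qquad|y_n-X_{k+1}(t+\tau)|\le C\tau^{1/4},
\]
with $C$ independent of $n$ and $\tau$. Using $y_n$ as a competitor, we get
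\[
g_\eps^n(t+\tau,\theta)\le\eps v_n(t,x_n)+\sum_{i=0}^k\theta_i\rho_{i,k+1}^n(t+\tau)+C\tau^{1/4}.
\]
On the other hand, $\eps v_n(t,x_n)+\sum_{i}\theta_i\rho_{i,k+1}^n(t)$ tends to $g_\eps(t,\theta)$. Thus
\[
g_\eps(t+\tau,\theta)-g_\eps(t,\theta)\le\sum_{i=0}^k\theta_i\big(\rho_{i,k+1}(t+\tau)-\rho_{i,k+1}(t)\big)+C\tau^{1/4}.
\]
Let $\tau\to0$. The left-hand side tends to $0$ because $t$ is good. Each difference on the right has a nonpositive limit by \eqref{mono}, and all the $\theta_i$ are positive. So each of these limits is zero, which is the right continuity.

For $0\le i,j\le k+1$ and $t'\in[t,t+\tau]$, \eqref{mono} gives
\[
\rho_{ij}^n(t+\tau)-\Lambda\tau\le\rho_{ij}^n(t')\le\rho_{ij}^n(t)+\Lambda\tau.
\]
Let $\widehat\Gamma$ be the limit of the Gram matrices of $X_1-X_0,\dots,X_{k+1}-X_0$ at time $t$. If $\tau$ is small and then $n$ is large, the Gram matrices at all times $t'\in[t,t+\tau]$ are as close to $\widehat\Gamma$ as we wish. If $\widehat\Gamma$ were positive definite, we would obtain a $(k+1)$-frame. Hence $\det\widehat\Gamma=0$.

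Let $z_{\xi^n}^n(t)$ be the orthogonal projection of $x_n$, with respect to $|\cdot|_t$, on the affine hull of $X_0(t),\dots,X_k(t)$. Then
\[
|x_n-z_{\xi^n}^n(t)|_t^2\to\det\widehat\Gamma/\det\Gamma(t)=0,
\]
and $\sigma|\xi^n-\theta^n|\le\varrho$ by \eqref{frame}. We may assume that $\xi^n\to\xi$. By \eqref{variance}, the affine functions $\theta'\mapsto E_{\theta'}^n(t,x_n)$ converge to
\[
\theta'\mapsto m(t,\theta')+\langle\Gamma(t)(\theta'-\xi),\theta'-\xi\rangle.
\]
Comparing gradients and values at $\theta'=\xi$, we find that $F^n(t,x_n)\to\nabla_\theta m(t,\xi)$ and $E_\xi^n(t,x_n)\to m(t,\xi)$. If $\xi\in\Theta$, we use $x_n$ as a competitor and obtain $g_{\eps'}(t,\xi)\le6\eps'/\eps+m(t,\xi)$ for every $\eps'$. So $V(t,\xi)\le6/\eps$, and \eqref{inplane} is proved.

\smallskip
{\em Step 4.} We prove that $V<+\infty$ almost everywhere in $J\times\Theta$. If $k=0$, Step 2 shows that at each good time the assumption of Step 3 holds for small $\eps$, and we are done.

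Let $k\ge1$. Fix $\bar\theta\in\Theta$ and a good time $\bar t$ at which all the $\rho_{ij}$ are differentiable. By \eqref{mono}, almost every time is of this kind. In this step $L,L_1,L_2,\dots$ are positive constants which may depend on $\bar t$ and on the frame, but not on $r$, $\eps$ and $n$. For small $r>0$, let $B$ be the closed ball in $\R^k$ with center $\bar\theta$ and radius $r$, and let $Z=[\bar t,\bar t+r^2]\times B$.

By \eqref{dense} and Dini's theorem, we can fix $\eps$ such that $g_\eps(\bar t,\cdot)\le m(\bar t,\cdot)+r^2$ in $B$. We write $g$ for $g_\eps^n$. By differentiability, $m(\bar t+r^2,\cdot)\ge m(\bar t,\cdot)-Lr^2$ in $B$. Since $g-C_0t$ and $m^n-\Lambda t$ are nonincreasing, for large $n$ we have
\[
g(t,\theta)\le m(\bar t,\theta)+L_1r^2,\qquad m^n(t,\theta)\ge m(\bar t,\theta)-L_1r^2,\qquad(t,\theta)\in Z.
\]
In view of \eqref{variance}, it follows that
\begin{equation}\label{near}
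|x-z_\theta^n(t)|_t\le L_2r,\qquad g(\bar t,\theta)-g(\bar t+r^2,\theta)\le L_2r^2,
\end{equation}
for every $(t,\theta)\in Z$ and every corresponding minimizer $x$. Thus the nonnegative function $C_0-D_tg$ has mean value at most $C_0+L_2$ in $Z$. By Chebyshev's inequality and \eqref{g-time}, there is a measurable set $G_n\subset Z$ with $|G_n|\ge|Z|/2$ such that $H\le L_3\Id$ at the minimizers corresponding to the points of $G_n$.

Let $(t,\theta)\in G_n$, and assume that $g(t,\cdot)$ is twice differentiable at $\theta$ in the sense of Aleksandrov. For each $t$ this excludes only a null set of $\theta$. Let $x$ be a minimizer and $e\in\R^k$ a unit vector. By \eqref{euclid} and \eqref{frame}, the vector
\[
a=\nabla_x\langle F^n(t,x),e\rangle=-2P_t\sum_{i=1}^ke_i\big(X_i(t)-X_0(t)\big)+o(1)
\]
satisfies $|a|^2\ge\sigma^2/\Lambda$. We use $x+hy$, with $y=-a/L_3$, as a competitor for $g(t,\theta+he)$. As $h\to0$,
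\begin{align*}
g(t,\theta+he)&\le g(t,\theta)+h\langle F^n(t,x),e\rangle+h^2\big(\tfrac12\langle Hy,y\rangle+\langle a,y\rangle\big)+o(h^2)\\
&\le g(t,\theta)+h\langle F^n(t,x),e\rangle-\frac{\sigma^2h^2}{2\Lambda L_3}+o(h^2).
\end{align*}
Hence $\nabla_\theta g(t,\theta)=F^n(t,x)$ and $D_\theta^2g(t,\theta)\le-L_4^{-1}\Id$.

Consider the compact sets
\[
S_n=\{(t,F^n(t,x)):\ (t,\theta)\in Z,\ x\text{ is a minimizer for }g_\eps^n(t,\theta)\}\subset\R^{k+1}.
\]
We recall the following form of the area formula \cite[Section 4]{Mc}. If $\varphi$ is concave and twice differentiable, in the sense of Aleksandrov, at each point of a measurable set $A$, then $|\nabla\varphi(A)|\ge\int_A\det(-D^2\varphi)$. Applying it for each $t$, we get
\[
|S_n|\ge L_4^{-k}|G_n|\ge L_5^{-1}r^{k+2}.
\]
The sets $S_n$ lie in a fixed bounded set, so $S=\limsup_nS_n$ also satisfies $|S|\ge L_5^{-1}r^{k+2}$.

Let $(t,p)\in S$ with $t$ good. Along a subsequence, $p=F^n(t,x_n)$, where $x_n$ is a minimizer for $g_\eps^n(t,\theta^n)$ and $(\theta^n)$ converges in $B$. If $r$ is small, \eqref{near} allows us to apply Step 3 with $\varrho=L_2r$. We obtain $p=\nabla_\theta m(t,\xi)$ for some $\xi$ with $|\xi-\bar\theta|\le L_6r$. For small $r$ such a point lies in $\Theta$, so $V(t,\xi)<+\infty$. The affine map $\nabla_\theta m(t,\cdot)$ multiplies measures by $2^k\det\Gamma(t)\le2^k$. Therefore, for all small $r$,
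\[
\big|\{(t,\xi):\ \bar t\le t\le\bar t+r^2,\ |\xi-\bar\theta|\le L_6r,\ V(t,\xi)<+\infty\}\big|\ge2^{-k}L_5^{-1}r^{k+2}.
\]
So $(\bar t,\bar\theta)$ is not a density point of $\{V=+\infty\}$ with respect to parabolic cylinders. This is true for almost every $(\bar t,\bar\theta)$. By the Lebesgue density theorem for the parabolic metric, $\{V=+\infty\}$ is a null set.

\smallskip
{\em Step 5.} The same argument applies to $W$. Hence there are $(t,\theta)\in J\times\Theta$ and $M>0$ such that $V(t,\theta)<M/2$ and $W(t,\theta)<M/2$. Fix $\eps$, and let $x_n$ and $y_n$ be minimizers of $\eps v_n+E_\theta^n$ and $\eps w_n+E_\theta^n$ at time $t$. By \eqref{variance}, for large $n$,
\[
\eps v_n(t,x_n)+|x_n-z_\theta^n(t)|_t^2\le\frac{\eps M}2,\qquad\eps w_n(t,y_n)+|y_n-z_\theta^n(t)|_t^2\le\frac{\eps M}2.
\]
Thus $v_n(t,x_n)+w_n(t,y_n)\le M$ and $|x_n-y_n|^2\le2\Lambda M\eps$. Since $\eps$ can be taken arbitrarily small, the proof is complete.
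\end{proof}

\section{H\"older estimates}\label{sect-holder}

\subsection{Estimates along a trajectory}

\begin{thm}\label{thm-local}
There exist $\alpha\in(0,1)$ and $C>0$, depending only on $d$ and $\Lambda$, with the following property. Assume that $|DP|,|D^2P|\le\Lambda$ and that $T=T_1(X)$ is admissible. Let $u$ be a classical function with $|\LL u|\le K$ and $\B u=0$ in $T$. Then
\[
\osc_{T_r(X)}u\le Cr^\alpha\Big(\osc_Tu+K\Big),\qquad0<r\le1.
\]
\end{thm}

\begin{proof}
{\em Step 1.} We may assume that $X$ starts at time $0$. On $[0,1]\times\overline\Om$ define the weight
\[
\varphi(t,x)=\Lambda^{-1}-\rho(x,X(t))-t.
\]
Then $\varphi\le1$ and $\{\varphi>0\}\subset T$. Let $Y$ be a trajectory issuing from a point $p=(t_0,x_0)$ with $\varphi(p)>0$. By \eqref{mono}, $\varphi(t,Y(t))\ge\varphi(p)-(\Lambda+1)(t-t_0)$ as long as the right-hand side is positive, and we continue $Y$ up to that time. Moreover, $\varphi(t,\cdot)$ is Lipschitz continuous on $\{|x-X(t)|\le2\}$, with a constant depending only on $d$ and $\Lambda$. Hence there is $\kappa=\kappa(d,\Lambda)\in(0,1)$ such that
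\begin{equation}\label{weight}
\varphi\ge\varphi(p)/2\quad\text{in }T_r(Y),\qquad0<r\le\kappa\varphi(p).
\end{equation}
In particular, these tubes are contained in $T$ and are admissible. For $\alpha\in(0,1)$ let
\[
N_\alpha=\sup\Big(\frac{\varphi(p)}r\Big)^\alpha\osc_{T_r(Y)}u,
\]
where the supremum is taken over all such $p$, $Y$ and $r$. It is finite, because $u$ is Lipschitz continuous in $T$ and the speeds of the trajectories are bounded in $T$. Since we can choose $Y=X$, it suffices to find $\alpha=\alpha(d,\Lambda)$ such that $N_\alpha\le\alpha^{-2}(\osc_Tu+K)$ always holds.

\smallskip
{\em Step 2.} Suppose that there is no such $\alpha$. Then, for every $n\ge2$, there are data and a function $u$ for which
\[
N:=N_\alpha>n^2\Big(\osc_Tu+K\Big),\qquad\alpha=1/n.
\]
Choose $p$, $Y$ and $r$ such that $\osc_{T_r(Y)}u\ge2^{-\alpha}A$, where $A=N(r/\varphi(p))^\alpha$. Then $(2\varphi(p)/r)^\alpha\ge n^2$. So $r\to0$, and $4Rr\le\kappa\varphi(p)$ for large $n$. The definition of $N$ and \eqref{weight} give
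\[
\osc_{T_{Rr}(Y)}u\le R^\alpha A,\qquad|u(t,x)-u(t,y)|\le A\Big(\frac{2|x-y|}r\Big)^\alpha,
\]
for $(t,x),(t,y)\in T_{Rr}(Y)$. For the second inequality we have used a tube of radius $|x-y|$ around a trajectory issuing from $(t,x)$.

We translate time and rescale parabolically by the factor $r$, so that $T_r(Y)$ and $T_{Rr}(Y)$ become admissible tubes $T_1$ and $T_R$ starting at time $0$. The first and second derivatives of the rescaled $P$ tend to zero uniformly. In the new variables, set
\[
v=\frac{\max_{T_R}u-u}{2R\alpha A},\qquad w=\frac{u-\min_{T_R}u}{2R\alpha A}.
\]
These functions are nonnegative, and
\begin{gather}
\min_{T_1}v+\min_{T_1}w\le\frac{R^\alpha-2^{-\alpha}}{2R\alpha}\le\frac12,\notag\\
v(t,x)+w(t,y)\ge\frac{2^{-\alpha}-(2|x-y|)^\alpha}{2R\alpha},\qquad(t,x),(t,y)\in T_R.\label{log}
\end{gather}
Moreover, $\B v=\B w=0$ and $|\LL v|,|\LL w|\le r^2K/(\alpha A)\le K/(\alpha N)\le1/n$.

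By mollifying a $C^1$ defining function of $\Om$, we find a smooth function $\zeta(x)$ with $\B\zeta>0$ in $T_R$. For fixed $n$, the functions $|\zeta|$ and $|\LL\zeta|$ are bounded in $T_R$ by some $K_n$. We add to $v$ and $w$ the function
\[
\frac{R^2-t}n+\eps_n\big(\zeta+K_n(1+R^2-t)\big).
\]
It takes values in $[0,1/2]$ if $n$ is large and $\eps_n>0$ is small. We obtain supersolutions $v_n$ and $w_n$ which satisfy \eqref{log} and the assumptions of Proposition \ref{prop-key}. Let $M$ be given by that proposition. Letting $n\to\infty$ in \eqref{log} along the indices it provides, we get
\[
M\ge\frac1{2R}\log\frac1{4\delta}\qquad\text{for every }\delta>0,
\]
which is impossible.
\end{proof}

\subsection{Uniform estimates}\label{sub-global}

We can now prove the main result.

\begin{thm}\label{thm-global}
Let Hypotheses $\ref{hyp}$ hold. Let $s<t$ belong to $I$, and let $u$ be a bounded classical function on $(s,t]\times\overline\Om$ with $D_tu=\A u+h$ in $\Om$ and $\B u=0$ on $\partial\Om$. Put $\ell=\min\{r_0,\sqrt{t-s}\}$. Then
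\begin{equation}\label{main}
|u(t,x)-u(t,y)|\le C\Big(\frac{|x-y|}\ell\Big)^\alpha\big(\|u\|_\infty+\ell^2\|h/\eta\|_\infty\big),\qquad x,y\in\overline\Om,
\end{equation}
where $\alpha\in(0,1)$ and $C$ depend only on $d$ and $\Lambda$.
\end{thm}

\begin{proof}
By Remark \ref{rmk-scale}(b), we may assume that $\ell=r_0=2$, so that $t-s\ge4$. We regard $u$, $h$ and the coefficients at time $t-\tau$ as functions of $\tau$. Then $D_\tau u+\A u=-h$. Fix $x_0\in\overline\Om$. By Lemma \ref{lem-traj}, there is a trajectory $X$ on $[0,2]$ with $X(0)=x_0$.

\smallskip
{\em Step 1.} We turn the potential into a drift by adding a variable $\omega\in\R$. In $\Om\times\R$ set
\[
U(\tau,x,\omega)=\omega u(\tau,x),\qquad\hat Q=\mathrm{diag}(Q,\eta),\qquad\hat b=(b,-c\omega),\qquad\hat\beta=(\beta,0).
\]
The corresponding operators satisfy $\hat\LL U=-\omega h$ and $\hat\B U=0$. The curve
\[
\hat X(\tau)=\Big(X(\tau),\ \exp\Big(-\int_0^\tau c(\tau',X(\tau'))\,d\tau'\Big)\Big)
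\]
is a trajectory for these data. Any two points $(x,\omega)$ and $(y,\omega')$ within distance $1$ of $\hat X(\tau)$ satisfy $|x-y|\le2$ and $|\omega|,|\omega'|\le2$. Fix a nonnegative $\chi\in C_b^2(\R)$ with $\chi(\omega)=\omega^2$ in $[-2,2]$, and define
\[
\hat\rho=e^{\Lambda^3(\chi(\omega)+\chi(\omega'))}\big(\rho(x,y)+(\omega-\omega')^2\big).
\]
At such pairs of points $\hat\rho$ satisfies \eqref{bdry}. To check \eqref{drift}, write $c=c(\tau,x)$ and $c'=c(\tau,y)$. By symmetry we may assume that $c\ge c'$. The left-hand side of \eqref{drift} for $\hat\rho$ and $\hat b$, divided by the exponential factor, is at most
\[
\Lambda-2(c\omega-c'\omega')(\omega-\omega')-2\Lambda^3c'\omega'^2\rho(x,y).
\]
Since $0\le c-c'\le\Lambda(1+|x-y|c')$, we have
\begin{align*}
-2(c\omega-c'\omega')(\omega-\omega')&=-2c(\omega-\omega')^2-2(c-c')\omega'(\omega-\omega')\\
&\le-2c'(\omega-\omega')^2+16\Lambda+2\Lambda c'|x-y||\omega'||\omega-\omega'|\\
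&\le16\Lambda+\tfrac12\Lambda^3c'\omega'^2\rho(x,y).
\end{align*}
So \eqref{drift} holds with $17\Lambda e^{8\Lambda^3}$ in place of $\Lambda$.

\smallskip
{\em Step 2.} Let $\bar\eta(\tau)=\eta(\tau,X(\tau))\ge1$, and take $\int_0^\tau\bar\eta$ as the new time. This divides $\hat Q$, $\hat b$ and $h$ by $\bar\eta$. The curve $\hat X$ remains a trajectory, it is defined at least on $[0,2]$, and the inequalities of Step 1 remain true. By Hypothesis \ref{hyp}(i), in $T_1(\hat X)$ we have
\[
\Lambda^{-1}\Id\le\hat Q/\bar\eta\le\Lambda^2\Id,\qquad|\omega h|/\bar\eta\le2\Lambda\|h/\eta\|_\infty,\qquad|U|\le2\|u\|_\infty.
\]
Hence Theorem \ref{thm-local} applies to $U$ in dimension $d+1$, with the gauge $\hat\rho$ and a constant $\hat\Lambda=\hat\Lambda(d,\Lambda)$. Comparing the values of $U$ at $(0,x_0,1)$ and $(0,y,1)$, we obtain \eqref{main} for $|x_0-y|\le1$. For $|x_0-y|>1$ the estimate is trivial.
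\end{proof}

\begin{rmk}
Under the assumptions of \cite[Section 3.1]{AL}, problem \eqref{P} is solved by a contractive evolution operator $G_\B(t,s)$ in $C_b(\Om)$, and $G_\B(\cdot,s)f$ is classical for $t>s$. If Hypotheses \ref{hyp} hold as well, \eqref{main} becomes
\[
[G_\B(t,s)f]_{C^\alpha(\overline\Om)}\le C\min\{r_0,\sqrt{t-s}\}^{-\alpha}\|f\|_\infty,
\]
uniformly in $s$ and $t$, and independently of the local H\"older norms of the coefficients.
\end{rmk}

In the whole space, the qualitative assumptions on $b$ and $u$ can be removed.

\begin{coro}\label{cor-borel}
Let $\Om=\Rd$ and $c\equiv0$. Let $Q$ and $b$ be Borel measurable and satisfy \eqref{model}, with $b$ locally bounded. Then every bounded $u\in W^{1,2}_{d+1,\mathrm{loc}}((s,T)\times\Rd)$ with $D_tu=\A u$ almost everywhere satisfies \eqref{main-intro}.
\end{coro}

\begin{proof}
Let $Q_n$ and $b_n$ be mollifications of $Q$ and $b$, and let $\A_n$ be the corresponding operator. Condition \eqref{model} is preserved. Fix $(t,x)$, let $\ell=\min\{1,\sqrt{t-s}\}$ and $s'=t-\ell^2/2$, and choose $T'\in(t,T)$. Subdividing the segment from $x$ to $y$, we find that
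\[
\langle b_n(\cdot,y)-b_n(\cdot,x),y-x\rangle\le\Lambda(1+|y-x|)^2.
\]
By Gronwall's lemma, the tubes of radius $\ell/2$ around the trajectories which issue from $(t,x)$ in reversed time lie in a cylinder $Z=(s',T')\times B$, where the open ball $B$ does not depend on $n$.

The function $u$ is continuous. Let $u_n$ be the classical solution of $D_tu_n=\A_nu_n$ in $Z$ which equals $u$ on the parabolic boundary. The parabolic Aleksandrov estimate \cite[Theorem 7.1]{Li} gives
\[
\sup_Z|u_n-u|\le C_Z\|(\A_n-\A)u\|_{L^{d+1}(Z)}\to0,
\]
where $C_Z$ depends only on $d$, $\Lambda$, $Z$ and $\sup_n\sup_Z|b_n|$. It remains to apply the rescaled Theorem \ref{thm-local} to $u_n$ and to let $n\to\infty$.
\end{proof}

\subsection{Neumann boundary conditions in convex domains}

\begin{thm}\label{thm-convex}
Let $\Om$ be $\Rd$ or a convex $C^1$ domain, and let $\beta=\nu$ and $c\equiv0$. Assume that $\Id\le Q\le\Lambda\Id$ and
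\begin{equation}\label{allpairs}
\langle b(t,x)-b(t,y),x-y\rangle\le\Lambda,\qquad t\in I,\ x,y\in\overline\Om.
\end{equation}
Let $u$ be a classical solution of $D_tu=\A u$, $\B u=0$ on $I\times\overline\Om$.
\begin{enumerate}[\rm (i)]
\item If $\inf I=-\infty$ and $u$ is bounded, then $u$ is constant.
\item If $\Om$ has finite diameter $D$, then, with $\kappa=\kappa(d,\Lambda)>0$,
\[
\osc_\Om u(t,\cdot)\le2e^{-\kappa(t-s)/D^2}\osc_\Om u(s,\cdot),\qquad s,t\in I,\ s<t.
\]
In particular, if $\A$ is autonomous, every eigenvalue $\mu$ of $-\A$ with a nonconstant classical Neumann eigenfunction satisfies $\operatorname{Re}\mu\ge\kappa/D^2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Remark \ref{rmk-scale}(a), Hypotheses \ref{hyp} hold with the constant $2\Lambda$ for every $r_0$. Applying \eqref{main} to $u$ minus a constant, we get
\[
|u(t,x)-u(t,y)|\le C\Big(\frac{|x-y|}{\sqrt{t-s}}\Big)^\alpha\osc_{(s,t]\times\Om}u.
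\]
In case (i) we let $s\to-\infty$. Then $u$ does not depend on $x$, and the equation shows that it is constant. In case (ii) the maximum principle gives $\osc_{[s,t]\times\Om}u=\osc_\Om u(s,\cdot)$. So the oscillation is at least halved in every time interval of length $(2C)^{2/\alpha}D^2$, which proves the decay. The last assertion follows by taking the real and imaginary parts of $e^{-\mu t}\phi(x)$, where $\phi$ is the eigenfunction.
\end{proof}

Note that \eqref{allpairs} involves all pairs of points. For instance, the drift $Kx/(1+x^2)$ on the line, for which the Liouville property fails when $K>1$, violates it at $x=1$ as $y\to-\infty$.

\section{Examples}\label{sect-ex}

We first describe two classes of problems to which Theorem \ref{thm-global} applies.

\begin{example}
Let $\Om$ be $\Rd$, or a convex $C^1$ domain with $\beta=\nu$. Consider
\begin{align*}
\A(t)={}&(1+|x|^2)^r\Tr(\hat Q(t,x)D^2)\\
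&+\langle a(t)+S(t)x-b_0(t)(1+|x|^2)^px,\nabla\rangle-c_0(t)(1+|x|^2)^m.
\end{align*}
Here $m,p,r\ge0$ and $\Id\le\hat Q\le\Lambda_0\Id$. The functions $a$, $S$, $b_0$ and $c_0$ are continuous, $S(t)$ is skew-symmetric, and $b_0,c_0\ge0$. Hypotheses \ref{hyp} hold with $r_0=1$, $\rho=|x-y|^2$ and $\eta=(1+|x|^2)^r$. The constants in \eqref{main} depend only on $d$, $\Lambda_0$, $r$ and $m$. More generally, Hypotheses \ref{hyp}(ii) and (iii) follow in convex domains from the conditions $|\nabla c|\le L_1+L_2c$ and $\langle J_xb\,\xi,\xi\rangle\le L_3|\xi|^2$, with $c\ge0$. These are the conditions on $b$ and $c$ in \cite[Section 5]{AL}, with constant $L_j$ and $L_4=0$.
\end{example}

\begin{example}
Let $\partial\Om$ be uniformly of class $C^3$, and let $\beta\in C_b^2(\partial\Om;\Rd)$ satisfy $\inf\langle\beta,\nu\rangle>0$. Let $r_\Om$ be the signed distance from $\partial\Om$, positive in $\Om$. It belongs to $C_b^3$ in $\{|r_\Om|<2\delta\}$ for some $\delta>0$. Put $\Om_\delta=\{0\le r_\Om<\delta\}$. Assume that $\langle b(t,x)-b(t,y),x-y\rangle$ is bounded from above for $|x-y|\le\delta$, and that one of the following conditions holds:
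\begin{enumerate}[\rm (a)]
\item $b$ is bounded in $I\times\Om_{2\delta}$;
\item $\beta=\nu$ and $\langle b,\nabla r_\Om\rangle$ is bounded from below in $I\times\Om_\delta$.
\end{enumerate}
We check Hypothesis \ref{hyp}(iii) with $r_0=\delta$, by the construction of \cite{LS}. Extend $\beta$ and $\nu$ so that they are constant along normal lines. Let $\vartheta$ be a smooth function of $r_\Om$ with values in $[0,1]$, equal to $1$ near $\partial\Om$ and supported in $\{|r_\Om|<\delta\}$. The matrix
\[
A=\Id+\vartheta\Big(\frac{\nu\otimes\nu}{\langle\beta,\nu\rangle}-\frac{\beta\otimes\beta}{|\beta|^2}\Big)
\]
is uniformly positive definite, and $A\beta=\nu$ on $\partial\Om$. Let $\chi=\chi_0(r_\Om)$, where $\chi_0$ is smooth and nondecreasing, $\chi_0(0)=0$, $\chi_0'(0)=1$ and $\chi_0'$ is supported in $(-\delta,\delta)$. Set
\[
P(x,y)=\tfrac12e^{-M(\chi(x)+\chi(y))}\big(A(x)+A(y)\big).
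\]
For $x\in\partial\Om$ and $y\in\overline\Om$, the exterior ball condition gives $\langle\nu(x),x-y\rangle\ge-C|x-y|^2$. Since $\nabla\chi=-\nu$ on $\partial\Om$, we have
\[
e^{M\chi(y)}\langle\beta(x),\nabla_x\rho(x,y)\rangle\ge2\langle\nu(x),x-y\rangle+(C^{-1}M-C)|x-y|^2,
\]
with $C$ independent of $M$. So \eqref{bdry} holds for large $M$.

In case (a), either both $x$ and $y$ lie in $\Om_{2\delta}$, where $b$ is bounded, or both lie outside $\Om_\delta$, where $P$ is a constant multiple of $\Id$. In case (b) we have $A=\Id$, and the left-hand side of \eqref{drift} is a bounded positive multiple of
\[
2\langle b(t,x)-b(t,y),x-y\rangle-M|x-y|^2\big(\langle b,\nabla\chi\rangle(t,x)+\langle b,\nabla\chi\rangle(t,y)\big).
\]
In both cases \eqref{drift} holds for a suitable $\Lambda$.

The other boundary conditions of \cite{AL} can be treated if, as in that paper, all the coefficients are continuous and bounded near the boundary, say in $I\times\Om_{2\delta}$. Let Hypotheses \ref{hyp}(i) and (ii) hold. The condition $\B u+\gamma u=0$, with $\gamma\in C_b^2(\partial\Om)$ extended along normal lines, reduces to $\B\tilde u=0$ if we put $\tilde u=u\exp(-Kt-\vartheta\gamma\chi/\langle\beta,\nu\rangle)$. This changes $b$ and $c$ by bounded continuous terms, and keeps $c\ge0$ if $K$ is large. For the Dirichlet condition, the estimate near $\partial\Om$ is classical \cite[Chapter VII]{Li}. If $x_0\notin\Om_\delta$ and $r_0$ is small, the tube in the proof of Theorem \ref{thm-global} does not meet the boundary, so that proof applies unchanged.
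\end{example}

The next example shows that the condition on the drift is sharp, even for $d=1$ and $Q\equiv1$.

\begin{example}\label{ex-sharp}
Let $\lambda:(0,+\infty)\to(0,+\infty)$ satisfy $\lambda(r)\to+\infty$ as $r\to0$. Given $K\ge1$, choose $\delta\le K^{-1/2}$ such that $\lambda\ge K$ in $(0,2\delta]$. Let $b(x)=K\delta^{-1}B(x/\delta)$, where $B(x)=x-x^3$. Since
\[
(B(x)-B(y))(x-y)\le(x-y)^2-\tfrac14(x-y)^4,
\]
we have $(b(x)-b(y))(x-y)\le\lambda(|x-y|)$ for all $x\ne y$. Let $f$ be continuous, with $0\le f\le1$, $f=0$ in $(-\infty,-\delta/2]$ and $f=1$ in $[\delta/2,+\infty)$. Let $u$ be the bounded solution of $D_tu=u_{xx}+bu_x$ with $u(0,\cdot)=f$, so that $0\le u\le1$.

In the variables $(t/\delta^2,x/\delta)$ the equation is $D_tu=u_{xx}+KBu_x$. The function $\psi=1-16(x-1)^4-192t/K$ is a subsolution for $|x-1|<1/2$, because there
\[
\psi_{xx}+KB\psi_x\ge-192(x-1)^2+48K(x-1)^4\ge-192/K.
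\]
By comparison $u\ge\psi$ in this strip, and the same holds for $1-u(t,-x)$. In the original variables this gives $u(t,\delta)-u(t,-\delta)\ge1/2$ at $t=K\delta^2/768\le1$. But $2\delta/\sqrt t\to0$ as $K\to+\infty$. Hence no choice of $C$ and $\alpha$ makes \eqref{main-intro} true for all these drifts.
\end{example}

Finally, the Harnack inequality is not uniform over dissipative drifts, even around a trajectory at rest.

\begin{example}\label{ex-harnack}
For $M>0$, the positive function
\[
u(t,x)=\exp\big(Me^{-Mt}x-\tfrac12Me^{-2Mt}\big)
\]
solves $D_tu=u_{xx}-Mxu_x$ in $\R^2$. It satisfies $u(0,1)=e^{M/2}$, while $u(t,0)\le1$ for every $t$.
\end{example}

\appendix
\section{Technical results}

\begin{lemm}\label{lem-traj}
A trajectory issues from every $(t_0,x_0)\in I\times\overline\Om$, and every trajectory can be continued while its graph stays in a compact subset of $I\times\overline\Om$. Under Hypothesis $\ref{hyp}(iii)$, there is a trajectory issuing from $(t_0,x_0)$ on every interval $[t_0,t_1]\subset I$.
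\end{lemm}

\begin{proof}
We use the viability theorem \cite[Chapter 4, \S2, Theorem 1]{AC}. Let $\mathcal K\subset\R^N$ be locally compact, and let $\mathcal F$ be upper semicontinuous on $\mathcal K$, with nonempty compact convex values. If $\mathcal F(p)$ meets the contingent cone to $\mathcal K$ at every $p\in\mathcal K$, then $p'\in\mathcal F(p)$ has a local solution in $\mathcal K$ from every point.

We take $\mathcal K=I\times\overline\Om$, and let $\mathcal F(t,x)$ be the set of the vectors $(1,\xi)$, where $\xi$ is a velocity allowed in the definition of a trajectory. This map is upper semicontinuous, because $l=0$ is allowed on $\partial\Om$. The tangency condition holds, because $\langle b-l\beta,\nu\rangle\le0$ for $l=|b|/\langle\beta,\nu\rangle$. Since $\mathcal F$ is bounded on compact sets, the first two assertions follow.

Now fix $x_*\in\overline\Om$. Velocities are bounded near $[t_0,t_1]\times\{x_*\}$. So there is a positive $\tau\le r_0^2/(4\Lambda^2)$ such that, for each $t\in[t_0,t_1)$, a trajectory issuing from $(t,x_*)$ exists on $J_t=[t,\min\{t+\tau,t_1\}]$. Suppose that a trajectory $X$ issuing from $(t,x)$ exists on $J_t$, and let $Y$ issue from $(t,y)$, with $|x-y|\le r_0/(2\Lambda)$. By \eqref{mono} and a continuity argument, $\rho(X,Y)\le r_0^2/(2\Lambda)$ and $|X-Y|<r_0$ as long as $Y$ exists in $J_t$. Hence $Y$ can be continued to the whole of $J_t$. Since $\overline\Om$ is connected, a trajectory on $J_t$ issues from every point. We conclude by joining finitely many of them.
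\end{proof}

\begin{lemm}\label{lem-barrier}
Let $v$ be a supersolution in an admissible tube $T$ of radius $R=10\Lambda$. Let $E$ be a test function on $T\cap\{t_1\le t\le t_2\}$ such that
\[
\LL E\le C_0,\quad\B E\ge0,\quad E\ge-1,\quad|\nabla E|^2\ge E/\Lambda,\quad E\ge10\Lambda\ \text{ on the side}.
\]
Assume that $E(t_1,x_1)\le5\Lambda$, and let $\delta\in(0,1]$. Then there is $(t_2,x_2)\in T$ such that
\[
E(t_2,x_2)\le\delta,\qquad v(t_2,x_2)\le C\big(1+v(t_1,x_1)\big),
\]
where $C$ depends only on $\Lambda$, $C_0$, $\delta$ and a positive lower bound for $t_2-t_1$.
\end{lemm}

\begin{proof}
Let $h$ be the affine function with $h(t_1)=10\Lambda$ and $h(t_2)=\delta$. Put $z=\max\{h-E,0\}$ and $\psi=e^{N(t-t_1)}z^3$. Where $z>0$, we have $\langle Q\nabla E,\nabla E\rangle\ge\Lambda^{-2}E\ge\Lambda^{-2}(\delta-z)$. Since $-\psi$ is a $C^2$ function of $(t,E)$ which is nondecreasing in $E$, we get $\B(-\psi)\ge0$ and
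\[
\LL(-\psi)\le-e^{N(t-t_1)}z\big[Nz^2-3(|h'|+C_0)z+6\Lambda^{-2}(\delta-z)\big].
\]
We fix $N$ so large that the bracket is nonnegative for all real $z$. Let $\mu=1+v(t_1,x_1)$. The function $v-\mu\psi$ is negative at $(t_1,x_1)$, where $\psi\ge1$, and nonnegative on the side, where $\psi=0$. By Lemma \ref{lem-min}, it is negative at some point $(t_2,x_2)$. At this point $z>0$, so that $E<\delta$, and $v<\mu\psi\le8e^{NR^2}\mu$.
\end{proof}

\end{document}
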